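\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Borel valuations on convex bodies]{Borel valuations on convex bodies and a measurable characterization of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Borel measurable, translation invariant, $n$-homogeneous valuation on the convex bodies of $\R^n$ is a multiple of the volume. Neither continuity nor boundedness is assumed. The same argument shows that the degrees of homogeneity of Borel translation invariant valuations form the set $[0,n-1]\cup\{n\}$. For $n\ge2$, examples show that measurability cannot be omitted or replaced by nonnegativity, and that the valuation property cannot be relaxed to weak additivity.
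\end{abstract}

\maketitle

\section{Introduction}

Valuations entered geometry with Dehn's solution of Hilbert's third problem, and became a subject of their own with the characterization theorems of Hadwiger \cite{Hadwiger}. One of these theorems singles out the volume. Up to a constant factor, it is the only valuation on the space $\K^n$ of convex bodies in $\R^n$ that is continuous, translation invariant and homogeneous of degree $n$. This fact and McMullen's decomposition into homogeneous parts \cite{McMullen77} are starting points of the modern theory of translation invariant valuations (see \cite[Chapter 6]{Schneider}).

How much of the continuity assumption is needed? The model for such questions is Cauchy's equation $f(x+y)=f(x)+f(y)$. A solution is linear as soon as it is bounded on an interval, and also as soon as it is Borel measurable \cite{Kuczma}. These are the two classical types of automatic continuity theorem, and one may ask for both in the setting of valuations.

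The bounded case was settled by Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite{ITV}. They proved that a translation invariant, $n$-homogeneous, weakly additive map on $\K^n$ is a multiple of the volume if it is bounded on $\K(B)$, the set of bodies contained in the unit ball $B$. They obtained the Borel counterpart for valuations on parallelotopes with fixed edge directions, and they exhibited discontinuous Borel valuations of degree $n-1$ on $\K^n$. More recently, Knoerr \cite{Knoerr} proved that every Borel, rigid motion invariant valuation on polytopes is a linear combination of intrinsic volumes. Results on polytopes do not transfer to $\K^n$, because a nonzero Borel valuation may vanish on all polytopes. Affine surface area is an example.

Our main result settles the Borel case on the whole of $\K^n$.

\begin{theorem}\label{t:main}
Let $V:\K^n\to\R$ be a Borel measurable, translation invariant valuation such that $V(2K)=2^nV(K)$ for every $K\in\K^n$. Then $V$ is a constant multiple of the volume.
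\end{theorem}

Together with \cite{ITV}, this gives the following analogue of the theorem on Cauchy's equation.

\begin{corollary}\label{c:equiv}
For a translation invariant, $n$-homogeneous valuation $V:\K^n\to\R$, the following are equivalent:
\begin{itemize}
\item[(1)] $V$ is a multiple of the volume;
\item[(2)] $V$ is continuous;
\item[(3)] $V$ is bounded on $\K(B)$;
\item[(4)] $V$ is Borel.
\end{itemize}
\end{corollary}

We also prove that a nonzero Borel, translation invariant, $m$-homogeneous valuation exists exactly when $m\in[0,n-1]\cup\{n\}$. This is the same set that was found in \cite{ITV} for bounded valuations.

For $n\geq2$ the hypotheses of Theorem \ref{t:main} are sharp in two respects. Without measurability the conclusion fails, even for nonnegative valuations. It also fails for Borel weakly additive maps, in contrast with the bounded case. A proof must therefore use more than cuts by finitely many hyperplanes. Ours modifies a convex body in infinitely many disjoint places at once and controls the result by Baire category. The inclusion--exclusion principle is not used.

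The paper is organized as follows. Section \ref{S:prelim} collects the background. In Section \ref{S:flag} we study Borel valuations that only see the support function near a flag of directions, and we show that they are invariant under certain dilations. Section \ref{S:main} reduces Theorem \ref{t:main} to such valuations, by combining the counting argument of \cite{ITV} with a gluing construction. Section \ref{S:degrees} determines the degrees of homogeneity. Section \ref{S:negative} contains the counterexamples and a question that we leave open. The Appendix records a form of the theorem of \cite{ITV} that requires no homogeneity.

\section{Preliminaries}\label{S:prelim}

\subsection{Preliminaries on valuations}

The space $\K^n$ of nonempty compact convex subsets of $\R^n$ carries the Hausdorff metric, and \emph{Borel} refers to this metric. A body is \emph{flat} if it lies in a hyperplane. A map $V:\K^n\to\R$ is a \emph{valuation} if
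\[
V(K\cup L)+V(K\cap L)=V(K)+V(L)
\]
whenever $K\cup L$ is convex. We always put $V(\emptyset)=0$. The map is \emph{weakly additive} if $V(K)+V(K\cap H)=V(K\cap H^+)+V(K\cap H^-)$ for every hyperplane $H$ with closed halfspaces $H^\pm$. It is \emph{$m$-homogeneous} if $V(\lambda K)=\lambda^mV(K)$ for all $\lambda>0$.

Let $h_K$ be the support function of $K$. We sometimes write $V(h_K)$ for $V(K)$. The body $K\vee L=\conv(K\cup L)$ has support function $\max\{h_K,h_L\}$. If $K\cup L$ is convex, then $h_{K\cap L}=\min\{h_K,h_L\}$. Conversely, if $\min\{h_K,h_L\}$ is convex, then so is $K\cup L$. Otherwise, after a translation, $0\in(K\vee L)\setminus(K\cup L)$, and the convex set $\{\min\{h_K,h_L\}<0\}$ is the disjoint union of the nonempty open sets $\{h_K<0\}$ and $\{h_L<0\}$.

It follows that if $V$ is a Borel valuation, then so is $K\mapsto V(K\vee L)$. The same is true of $K\mapsto V((K+G)\cap\Omega)$ for a closed convex cone $G$ and a convex body $\Omega$. Here we use that $(K+G)\cap(L+G)=(K\cap L)+G$ when $K\cup L$ is convex, and that intersection is upper semicontinuous, hence Borel.

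On polytopes we need the following classical result \cite{Hadwiger,McMullen77,McMullen89}.

\begin{theorem}\label{t:polytopes}
Every translation invariant valuation on the polytopes of $\R^n$ is a sum $\varphi_0+\dots+\varphi_n$, where $\varphi_j(\lambda P)=\lambda^j\varphi_j(P)$ for rational $\lambda>0$. Moreover, $\varphi_n=f\circ\Vol$ for an additive function $f$.
\end{theorem}

Cut $\R^n$ by the hyperplanes $x_i\in\varepsilon\mathbb Z$, for all $i$ in some subset of $\{1,\dots,n\}$. If $V$ is weakly additive, then cutting in one direction at a time gives
\begin{equation}\label{e:grid}
V(K)=\sum_D(-1)^{n-\dim D}\,V(K\cap D),
\end{equation}
where $D$ runs over the closed faces, of all dimensions, of the resulting tiling. As in \cite{ITV}, we combine this with a count of boundary cubes. If $K\subset RB$ and $R\ge\varepsilon$, then
\begin{equation}\label{e:count}
\text{at most $c_n(R/\varepsilon)^{n-1}$ cubes of the grid of mesh $\varepsilon$ meet $\partial K$.}
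\end{equation}
Indeed, these cubes lie within distance $\varepsilon\sqrt n$ of $\partial K$. This neighbourhood is swept out by the boundaries of inner and outer parallel bodies of $K$, whose surface areas are at most that of $(R+\varepsilon\sqrt n)B$.

\subsection{Preliminaries on automatic continuity}

We use that a Borel additive function on $[0,\infty)$ is linear. Our other tool comes from Christensen's theorem \cite{Christensen} that a Borel, finitely additive set function on the subsets of $\mathbb N$ is countably additive. We include the short proof of the form that we need.

\begin{lemma}\label{l:baire}
Let $V$ be a Borel valuation, and let $g,g_1,g_2,\dots$ be support functions of bodies contained in a common ball. Suppose that $g_i\ge g$ and that the sets $\{g_i>g\}$ are pairwise disjoint.
\begin{itemize}
\item[(a)] The sequence $V(g_i)-V(g)$ is bounded.
\item[(b)] If $V(g_i)=V(g)$ for all $i$, then $V(\sup_ig_i)=V(g)$.
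\end{itemize}
\end{lemma}

\begin{proof}
For $I\subset\mathbb N$ let $g_I$ be the supremum of $g$ and the $g_i$ with $i\in I$. By disjointness, $\max\{g_I,g_J\}=g_{I\cup J}$ and $\min\{g_I,g_J\}=g_{I\cap J}$. Hence $\nu(I)=V(g_I)-V(g)$ is finitely additive. It is a Borel function on $\{0,1\}^{\mathbb N}$, because $I\mapsto g_I$ is the pointwise limit of the continuous maps $I\mapsto g_{I\cap[1,N]}$.

(a) For some $c$, the set $\{|\nu|\le c\}$ is comeager in a basic open set $U$. For large $i$, changing the $i$-th coordinate is a homeomorphism of $U$. So there is $I$ such that $|\nu|\le c$ at both $I$ and $I\triangle\{i\}$, and then $|\nu(\{i\})|\le2c$.

(b) Now $\nu$ is invariant under finite changes. By the topological zero-one law \cite[Theorem 8.46]{Kechris}, it equals a constant $c$ on a comeager set. A generic partition of $\mathbb N$ into two sets gives $\nu(\mathbb N)=2c$, and a generic partition into three sets gives $\nu(\mathbb N)=3c$. Thus $\nu(\mathbb N)=0$.
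\end{proof}

\section{Borel valuations localized at a flag}\label{S:flag}

Fix an orthonormal basis $e_1,\dots,e_n$ and $1\le k\le n$. We write $x=(\pi x,x')\in\R^k\times\R^{n-k}$ and $D_\lambda x=(\lambda\pi x,x')$. For $0<\delta\le1$, consider the polyhedral cone
\[
N^k_\delta=\{y\in\R^n:\ y_k\ge0,\quad y_{i+1}\le\delta y_i\ \text{ for } i<k,\quad |y_i|\le\delta y_k\ \text{ for } i>k\}.
\]
On this cone $y_1\ge\dots\ge y_k\ge0$.

\begin{definition}
A valuation $W$ is \emph{$k$-localized} if $W(K)=W(L)$ whenever $h_K=h_L$ on $N^k_\delta$ for some $\delta$. A body $K$ is \emph{normalized} if $0\in\pi K$ and the first nonzero coordinate of every other point of $\pi K$ is negative.
\end{definition}

Every body has a normalized translate. We do not assume translation invariance in this section. This allows us to use that, if $W$ is a $k$-localized Borel valuation, then so is $W(L\vee\cdot)$ for every $L\in\K^n$.

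Our aim is to enlarge a normalized body through finitely many applications of Lemma \ref{l:baire}(b). The difficulty is to make the modifications disjoint, since the facial structure of the body is arbitrary. The next lemma does this. For a convex set $A$ and $b\in A$, let
\[
M(b)=\{v:\ b+v\in A,\ b-v\in A\}.
\]
This is the Macbeath region of $b$, translated to the origin \cite{Macbeath}. It is convex and symmetric. The use of these regions to organize caps goes back to \cite{ELR}, and a layered arrangement of them appears in \cite{AFM}.

\begin{lemma}\label{l:rank}
Let $A\subset\R^d$ be convex. There are subsets $A_j(\ell)\subset A$, for integers $0\le j\le d$ and $\ell\ge0$, such that the following hold with $A_j=\bigcup_\ell A_j(\ell)$ and $A_{d+1}=\emptyset$.
\begin{itemize}
\item[(i)] $A_0=A$.
\item[(ii)] If $b\in A_j(\ell)$, there is $a\in b+13^jM(b)$ with $|a|\le2^\ell$.
\item[(iii)] If $b\in A_j(\ell)$, $b'\in A_j(\ell')$ and $|\ell-\ell'|\ge2$, then $(b+b')/2\in A_{j+1}$.
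\end{itemize}
\end{lemma}

\begin{proof}
Let $A_j(\ell)$ consist of those $b\in A$ for which there are a $j$-dimensional subspace $U$ and a vector $a\in U^\perp$ such that
\[
\ell=\min\{i\ge0:|a|\le2^i\},\qquad a-b\in13^jM(b),\qquad U\cap2^\ell B\subset13^jM(b).
\]
Then (ii) is clear, and (i) follows by taking $U=\{0\}$ and $a=b$.

For (iii), suppose that $\ell'\le\ell-2$. Let $(U,a)$ be as above for $b$, and let $a'$ be the corresponding vector for $b'$. Put $c=(b+b')/2$ and $S=13^jM(c)$. By convexity, $M(b)$ and $M(b')$ are contained in $2M(c)$, and $b-c$ and $b'-c$ belong to $M(c)$. Therefore
\[
a-c\in3S,\qquad a'-c\in3S,\qquad U\cap2^\ell B\subset2S.
\]
Let $w$ be the orthogonal projection of $a-a'$ onto $U^\perp$. It is the sum of $a-a'$ and the projection of $a'$ onto $U$, so $w\in8S$. Also
\[
|w|\ge|a|-|a'|>2^{\ell-1}-2^{\ell'}\ge2^{\ell'}.
\]
Hence $U''=U\oplus\R w$ has dimension $j+1$, and $U''\cap2^{\ell'}B\subset10S$. The orthogonal projection $a''$ of $a'$ onto $(U'')^\perp$ satisfies $|a''|\le2^{\ell'}$ and $a''-c\in13S$. So $(U'',a'')$ shows that $c\in A_{j+1}(\ell'')$ for some $\ell''\le\ell'$.
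\end{proof}

Set $\Lambda=13^{n+1}+1$ and $\theta=1/(2n\Lambda)$. For $K\in\K^n$ define
\[
K^\#=\conv\big(K\cup\{x+\theta^p|x_p|e_p:\ x\in K,\ 1\le p\le k\}\big).
\]
Then
\begin{equation}\label{e:sharp}
h_{K^\#}(y)\ge\ip xy+\theta^n\max_{p\le k}|x_p|y_p\qquad\text{for all }x\in K,\ y\in N^k_1.
\end{equation}

\begin{theorem}\label{t:enlarge}
If $W$ is a $k$-localized Borel valuation and $K$ is normalized, then $W(K^\#)=W(K)$.
\end{theorem}

\begin{proof}
For $1\le p\le k$ and $s\in\{-1,1\}^p$, let
\[
A=A^{p,s}=\left\{\frac{(-x,1)}{|x_p|}:\ x\in K,\quad s_qx_q\ge0\ \text{ for } q<p,\quad s_px_p>0\right\}\subset\R^{n+1}.
\]
This is a projective image of a convex set, with positive denominator, so it is convex. Let $A_j(\ell)$ be given by Lemma \ref{l:rank}. To $b=(-x,1)/|x_p|\in A$ we attach the linear function
\[
f_b(y)=\ip xy+\theta^p|x_p|y_p.
\]
Then $h_{K^\#}$ is the supremum of $h_K$ and all the functions $f_b$, over all $p$ and $s$.

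We start with $g=h_K$ and reach $h_{K^\#}$ in finitely many steps. In one step we fix $p$, $s$, $j$ and a parity. We replace $g$ by $\sup_\ell g_\ell$, where $\ell$ runs over the nonnegative integers of that parity and
\[
g_\ell=\sup\big(\{g\}\cup\{f_b:b\in A_j(\ell)\}\big).
\]
The steps are taken in order of increasing $p$ and, for fixed $p$ and $s$, in order of decreasing $j$. It suffices to check that Lemma \ref{l:baire}(b) applies to each step.

For $y\in\R^n$ write $z=(y,g(y))$. For $b\in A$ we have $\ip bz=(g(y)-\ip xy)/|x_p|$. Since $g\ge h_K$,
\begin{equation}\label{e:cap}
\ip bz\ge0,\qquad\text{and}\qquad f_b(y)>g(y)\iff\ip bz<\theta^py_p.
\end{equation}

\emph{The sets $\{g_\ell>g\}$ are disjoint.} Suppose that $f_b(y)>g(y)$ and $f_{b'}(y)>g(y)$, where $b\in A_j(\ell)$, $b'\in A_j(\ell')$ and $|\ell-\ell'|\ge2$. By \eqref{e:cap}, the midpoint $c$ of $b$ and $b'$ satisfies $f_c(y)>g(y)$. But $c\in A_{j+1}$, so $f_c\le g$ by the order of the steps. This is a contradiction.

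\emph{We have $W(g_\ell)=W(g)$ for each $\ell$.} It is enough to show that $g_\ell=g$ on some $N^k_\delta$. Suppose not. Then for every $i\in\mathbb N$ there are $y\in N^k_{1/i}$ and $b=(-x,1)/|x_p|\in A_j(\ell)$ with $f_b(y)>g(y)$. We omit the dependence on $i$ from the notation, and $o(1)$ refers to $i\to\infty$.

By \eqref{e:cap}, $y_p>0$, so we may assume that $y_p=1$. Then $y_r=o(1)$ for $r>p$, while $y_q\ge i$ for $q<p$. All the steps with index $q<p$ have been completed, so $g(y)\ge\ip xy+\theta^q|x_q|y_q$. This says that $\theta^q|b_q|y_q\le\ip bz$. Hence
\begin{equation}\label{e:small}
0\le\ip bz\le\theta,\qquad\text{and}\qquad|b_q|y_q\le\theta\quad\text{for }q<p.
\end{equation}
In particular $|x_q|y_q\le\theta|x_p|$, so $x_q=o(1)$ for $q<p$. Along a subsequence, $x$ converges to a point of $K$ whose first $p-1$ coordinates vanish. As $K$ is normalized, the $p$-th coordinate of this point is at most $0$. Therefore
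\[
g(y)<f_b(y)\le x_p+p\theta|x_p|+o(1)\le x_p+|x_p|+o(1)=o(1).
\]
Also $g(y)\ge h_K(y)\ge-o(1)$, because $0\in\pi K$. Thus $g(y)=o(1)$.

By Lemma \ref{l:rank}(ii) there is $a=b+13^jv$ with $v\in M(b)$ and $|a|\le2^\ell$. All elements of $A$ have the same $p$-th coordinate, which is $\pm1$. For each $q<p$, their $q$-th coordinates lie in one closed half-line with endpoint $0$. They all have nonnegative inner product with $z$. Since $b\pm v\in A$, these three facts give $v_p=0$, $|v_q|\le|b_q|$ and $|\ip vz|\le\ip bz$. By \eqref{e:small},
\[
|a_p|=1,\qquad|a_q|y_q\le\Lambda\theta\quad\text{for }q<p,\qquad|\ip az|\le\Lambda\theta.
\]
The coordinates of $z$ after the $p$-th are $o(1)$, and $|a|\le2^\ell$ with $\ell$ fixed. We conclude that
\[
1=|a_py_p|\le|\ip az|+\sum_{q<p}|a_q|y_q+o(1)\le p\Lambda\theta+o(1)\le\tfrac12+o(1),
\]
which is absurd.
\end{proof}

\begin{corollary}\label{c:dilation}
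If $W$ is a $k$-localized Borel valuation and $K$ is normalized, then $W(D_\lambda K)=W(K)$ for every $\lambda>0$.
\end{corollary}

\begin{proof}
Let $L=D_\lambda K$, which is also normalized. If $|\lambda-1|\le\theta^n/n$, then $h_L\le h_{K^\#}$ on $N_1^k$ by \eqref{e:sharp}. Applying Theorem \ref{t:enlarge} to $W(L\vee\cdot)$ and to $W$, we get
\[
W(L\vee K)=W(L\vee K^\#)=W(K^\#)=W(K).
\]
If $|\lambda^{-1}-1|\le\theta^n/n$ as well, then by symmetry $W(L\vee K)=W(L)$. This proves the claim for $\lambda$ in a fixed neighbourhood of $1$. The general case follows by iteration.
\end{proof}

\section{A measurable characterization of the volume in \texorpdfstring{$\R^n$}{Rn}}\label{S:main}

We call a valuation $V$ on $\K^n$ \emph{admissible of degree $m$} if it is Borel, translation invariant, vanishes on polytopes, and satisfies $V(2K)=2^mV(K)$ for all $K$.

\begin{proposition}\label{p:zero}
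If $m\notin[0,n-1]$, every admissible valuation of degree $m$ on $\K^n$ is zero.
\end{proposition}

The proof is by induction on $n$. For $n=1$ all bodies are polytopes. \emph{Until the proof is complete, we assume that $n\ge2$, that $m\notin[0,n-1]$, and that the proposition holds in dimension $n-1$.} Note that both $m$ and $m-1$ lie outside $[0,n-2]$. Unless stated otherwise, admissible means admissible of degree $m$.

\begin{lemma}\label{l:cylinder}
An admissible valuation $V$ vanishes on flat bodies. It also vanishes on $(L+\R v)\cap D$ for every $L\in\K^n$, every $v\ne0$ and every polytope $D$.
\end{lemma}

\begin{proof}
The first claim is the induction hypothesis. It implies that $V$ is additive under dissections by hyperplanes.

Let $H=v^\perp$. For a body $L\subset H$, the function $t\mapsto V(L+[0,tv])$ is additive and Borel, hence linear. So $L\mapsto V(L+[0,v])$ is admissible of degree $m-1$ on $H$, and therefore zero. Thus $V$ vanishes on all the prisms $L+[0,tv]$.

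For an affine function $\beta$ on $H$ and a body $L\subset H$, put
\[
\omega_\beta(L)=V(\{x+tv:\ x\in L,\ -R\le t\le\beta(x)\}),
\]
where $R$ is large. Since $V$ vanishes on prisms, this does not depend on $R$. Translating along $v$ then shows that it does not depend on the constant term of $\beta$. It follows that $\omega_\beta$ is admissible of degree $m$ on $H$, so $\omega_\beta=0$.

Finally, finitely many hyperplanes parallel to $v$ cut $(L+\R v)\cap D$ into pieces of the form $\{x+tv:x\in L_0,\ \alpha(x)\le t\le\beta(x)\}$, where $L_0\subset H$ and $\alpha\le\beta$ are affine on $L_0$. The value of $V$ on such a piece is $\omega_\beta(L_0)-\omega_\alpha(L_0)=0$.
\end{proof}

We next split an admissible valuation according to normal directions.

\begin{definition}
A \emph{local valuation} is a real function $\mu(K,P)$ of a body $K\in\K^n$ and a polyhedral convex cone $P\subset\R^n$ with the following properties.
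\begin{itemize}
\item[(a)] For each $P$, the map $K\mapsto\mu(K,P)$ is an admissible valuation that depends only on the restriction of $h_K$ to $P$.
\item[(b)] $\mu(K,P)=0$ if $P$ has empty interior, and $\mu(K,P)=\mu(K,P\cap H^+)+\mu(K,P\cap H^-)$ for every linear hyperplane $H$.
\end{itemize}
Put $N^0_\delta=\R^n$. For $0\le k\le n$, we say that $\mu$ has \emph{order $k$} with respect to a given orthonormal basis if $\mu(K,P)=\mu(K,P\cap N^k_\delta)$ for all $K$, $P$ and $\delta$.
\end{definition}

If $\mu$ has order $k\ge1$, then every $\mu(\cdot,P)$ is $k$-localized.

\begin{lemma}\label{l:local}
For every admissible $V$ there is a local valuation $\mu$ with $\mu(\cdot,\R^n)=V$.
\end{lemma}

\begin{proof}
Let $Q=[-1,1]^n$, and let $G=P^\circ=\{x:\ip xy\le0\text{ for all }y\in P\}$. We claim that there is $\rho>0$ such that
\begin{equation}\label{e:truncation}
V((K+G)\cap\Omega)=V((K+G)\cap Q)
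\end{equation}
for all $K\subset\rho B$ and all polytopes $\Omega$ with $Q\subset\Omega\subset3Q$.

Since $G$ is a polyhedral cone, for each $p\ne0$ there is $r>0$ such that, in the ball $p+2rB$, the cone $G$ is either empty or equal to $G+\R p$. If $K\subset rB$, then in $p+rB$ the set $K+G$ is either empty or equal to $K+G+\R p$. Cover $3Q\setminus\operatorname{int}Q$ by the interiors of finitely many of the balls $p+rB$, and let $\rho$ be the least radius. Cut $\Omega$ by finitely many hyperplanes, including those of the facets of $Q$, so that each cell $D$ not contained in $Q$ lies in one of these balls. By Lemma \ref{l:cylinder}, $V((K+G)\cap D)=0$ for these cells. This proves \eqref{e:truncation}.

Now let $K$ be arbitrary. By homogeneity, for large $i$ the number $V((K+G)\cap\Omega)$ is the same for all polytopes $\Omega$ with $2^iQ\subset\Omega\subset3\cdot2^iQ$. Hence the sequence in
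\[
\mu(K,P)=\lim_{i\to\infty}V((K+G)\cap2^iQ)
\]
is eventually constant, and its limit does not change if the cubes are translated by a fixed vector. So $\mu(\cdot,P)$ is admissible, and $\mu(\cdot,\R^n)=V$. Property (a) follows because
\[
K+G=\{x:\ip xy\le h_K(y)\text{ for all }y\in P\}.
\]

If $P\subset v^\perp$, then $K+G$ is invariant under translation along $v$, so $\mu(K,P)=0$ by Lemma \ref{l:cylinder}. If $H=v^\perp$, the polar cones of $P\cap H^\pm$ are $G\pm[0,\infty)v$. The two sets $K+G\pm[0,\infty)v$ have intersection $K+G$ and union $K+G+\R v$. So (b) follows from the valuation property and Lemma \ref{l:cylinder}.
\end{proof}

In the next two lemmas, $\mu$ is a local valuation of order $k$ with $0\le k<n$, and $P$ is fixed. For a polyhedral cone $C\subset\R^{n-k}$ we write
\[
\mu_P(K,C)=\mu\big(K,P\cap(\R^k\times C)\big).
\]
When $k=0$ we have $x'=x$ and $\pi K=\{0\}$, and every body counts as normalized.

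\begin{lemma}\label{l:large}
Let $u\in\R^{n-k}$ be a unit vector, and let $C$ be a polyhedral cone on which $\ip u{y'}\ge|y'|/2$. Let $K$ be normalized, put $\Psi=\pi K$, and suppose that $\mu_P(K,C)\ne0$. Then, for every $\varepsilon>0$,
\[
\sup\{|\mu_P(X,C)|:\ X\in\K^n,\ \pi X=\Psi,\ X\subset\Psi\times\varepsilon B\}=\infty.
\]
\end{lemma}

\begin{proof}
Write $W=\mu_P(\cdot,C)$ and $K_i=\{(\pi x,2^ix'):x\in K\}$ for $i\in\mathbb Z$. Then $\pi K_i=\Psi$ and
\[
W(K_i)=2^{im}W(K).
\]
For $k=0$ this is homogeneity. For $k\ge1$ it follows from Corollary \ref{c:dilation}, since $K_i=D_{2^{-i}}(2^iK)$. If $m<0$, we conclude by letting $i\to-\infty$. So assume that $m>n-1$ and that $i$ is large. We cut $K_i$ by the hyperplanes $x_r\in\frac{\varepsilon}{2\sqrt n}\mathbb Z$ with $r>k$. Below, $c>0$ does not depend on $i$.

Suppose that $k=0$. Flat pieces, and cubes that miss $\partial K_i$, contribute nothing to \eqref{e:grid}. By \eqref{e:count}, some piece $X$ has $|W(X)|\ge c\,2^{i(m-n+1)}$. A translate of $X$ lies in $\varepsilon B$, which finishes this case.

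Suppose that $k\ge1$. The pieces may now have projections smaller than $\Psi$, and we have to restore them. Let $z=-Ru$, with $R$ so large that
\begin{equation}\label{e:below}
\ip z{y'}\le\ip{x'}{y'}\qquad\text{for all }x\in K_i,\ y'\in C.
\end{equation}
The body $F=\Psi\times\{z\}$ is normalized and flat. We have $h_F\le h_{K_i}$ on $\R^k\times C$, so $W(K_i\vee F)=W(K_i)$. Apply \eqref{e:grid} to the valuation $W(\cdot\vee F)$. There are $O(2^{i(n-k)})$ nonempty pieces, so one of them, $X$, satisfies
\[
|W(X\vee F)|\ge c\,2^{i(m-n+1)}.
\]

We claim that $0\in\pi X$. Otherwise $\max_{p\le k}|x_p|\ge c_0>0$ on $X$. For $x\in X$ we have $(\pi x,z)\in F$, so \eqref{e:sharp} gives
\[
h_{F^\#}(y)\ge\ip xy-|z-x'|\,|y'|+\theta^nc_0y_k\qquad(y\in N_1^k).
\]
Thus $h_{F^\#}\ge h_X$ on $N^k_\delta$ for small $\delta$. By Theorem \ref{t:enlarge} and Lemma \ref{l:cylinder},
\[
W(X\vee F)=W(X\vee F^\#)=W(F^\#)=W(F)=0,
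\]
which is a contradiction.

Choose $(0,w)\in X$. For $\lambda\ge1$ let
\[
F_\lambda=\Psi\times\{w+(z-w)/\lambda\},\qquad Y=X\vee F_\lambda.
\]
By \eqref{e:below}, $h_F\le h_{F_\lambda}$ on $\R^k\times C$. Also $F_\lambda=(1-\lambda^{-1})(0,w)+\lambda^{-1}D_\lambda F\subset X\vee D_\lambda F$. Applying Corollary \ref{c:dilation} to $W(Y\vee\cdot)$ and to $W(X\vee\cdot)$, we obtain
\[
W(Y)=W(Y\vee F)=W(Y\vee D_\lambda F)=W(X\vee D_\lambda F)=W(X\vee F).
\]
We have $\pi Y=\Psi$, and $Y-(0,w)\subset\Psi\times\varepsilon B$ when $\lambda$ is large. Letting $i\to\infty$ proves the lemma.
\end{proof}

Let $\Sigma(K,P)$ be the set of unit vectors $u\in\R^{n-k}$ with the following property: for every $\varepsilon>0$ there is a polyhedral cone $C$ with $\mu_P(K,C)\ne0$ whose unit vectors all lie within $\varepsilon$ of $u$. By compactness and property (b),
\begin{equation}\label{e:support}
\mu_P(K,C)=0\qquad\text{whenever }C\cap\Sigma(K,P)=\emptyset.
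\end{equation}

\begin{lemma}\label{l:finite}
The set $\Sigma(K,P)$ is finite for every $K\in\K^n$.
\end{lemma}

\begin{proof}
We may assume that $K$ is normalized. Put $\Psi=\pi K$. If $\Sigma(K,P)$ is infinite, it contains a sequence $(u_j)$ with $d_j=\inf_{i\ne j}|u_i-u_j|>0$ for every $j$. Choose cones $C_j$ with $\mu_P(K,C_j)\ne0$ whose unit vectors lie within $d_j/4$ of $u_j$. Put $\eta_j=d_j^2/8$. For $y'\in C_j$ and $i\ne j$,
\begin{equation}\label{e:gap}
\ip{u_j-u_i}{y'}\ge\big(\tfrac12|u_i-u_j|^2-\tfrac14d_j|u_i-u_j|\big)|y'|\ge(\eta_i+\eta_j)|y'|.
\end{equation}
In particular, the cones $C_j$ meet only at the origin.

By (b), $C_j$ has an interior unit vector $v_j$. Since $d_j\le2$, Lemma \ref{l:large} applies to $C_j$. For any $\varepsilon_j>0$ it gives a body $X_j\subset\Psi\times\varepsilon_jB$ with $\pi X_j=\Psi$ and $|\mu_P(X_j,C_j)|\ge j$. Define
\[
Y_j=\big(X_j+(\{0\}\times C_j^\circ)\big)\cap\{x:\ip{v_j}{x'}\ge-\varepsilon_j\},\qquad
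Z_j=Y_j\cap\{x:\ip{v_j}{x'}=-\varepsilon_j\}.
\]
There is $c_j>0$ such that $\ip{v_j}w\le-c_j|w|$ for all $w\in C_j^\circ$. Choosing $\varepsilon_j$ small enough in terms of $c_j$ and $\eta_j$, we can therefore arrange that $Y_j\subset\Psi\times\eta_jB$.

Since $X_j\subset Y_j\subset X_j+(\{0\}\times C_j^\circ)$, we have $h_{Y_j}=h_{X_j}$ on $\R^k\times C_j$. Every point of $Y_j$ can be moved into $Z_j$ along $(0,w)$, for any nonzero $w\in C_j^\circ$. Hence $\pi Z_j=\pi Y_j=\Psi$. Moreover $h_{Y_j}(y)=h_{Z_j}(y)$ whenever $y'\notin C_j$, because then $\ip w{y'}>0$ for some such $w$.

We now glue these bodies together. Let
\[
g(y)=\sup_j\big(h_{Z_j}(y)+\ip{u_j}{y'}\big),\qquad g_j(y)=\max\big\{g(y),\ h_{Y_j}(y)+\ip{u_j}{y'}\big\}.
\]
These are support functions of bodies in a common ball. We have $g_j(y)=g(y)$ unless $y'\in C_j\setminus\{0\}$, so the sets $\{g_j>g\}$ are disjoint. Since $|h_{Z_i}(y)-h_\Psi(\pi y)|\le\eta_i|y'|$ for all $i$, inequality \eqref{e:gap} shows that on $\R^k\times C_j$
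\[
g(y)=h_{Z_j}(y)+\ip{u_j}{y'},\qquad g_j(y)=h_{X_j}(y)+\ip{u_j}{y'}.
\]
Cut $P$ by the hyperplanes of the facets of $\R^k\times C_j$. By (a) and (b), the cells outside $\R^k\times C_j$ contribute equally to $\mu(g_j,P)$ and $\mu(g,P)$. Using translation invariance and the fact that $Z_j$ is flat, we get
\[
\mu(g_j,P)-\mu(g,P)=\mu_P(X_j,C_j)-\mu_P(Z_j,C_j)=\mu_P(X_j,C_j).
\]
This sequence is unbounded, contrary to Lemma \ref{l:baire}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
We show by downward induction on $k$ that a local valuation $\mu$ of order $k$, with respect to any orthonormal basis, is zero. The case $k=0$ and Lemma \ref{l:local} then finish the proof.

Let $k=n$. For normalized $K$, Corollary \ref{c:dilation} gives
\[
\mu(K,P)=\mu(2K,P)=2^m\mu(K,P).
\]
Since $m\ne0$ and $\mu$ is translation invariant, $\mu=0$.

Let $k<n$, and let $u\in\R^{n-k}$ be a unit vector. Choose an orthonormal basis of $\R^{n-k}$ with $e_{k+1}=u$. Each of the new cones $N^k_\delta$ contains one of the old ones, so $\mu$ still has order $k$. Put
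\[
S_\varepsilon(u)=\{y':\ y_{k+1}\ge0,\quad|y_i|\le\varepsilon y_{k+1}\ \text{ for }i>k+1\}.
\]
By Lemma \ref{l:finite}, \eqref{e:support} and (b), for each $K$ and $P$ the number $\mu_P(K,S_\varepsilon(u))$ is constant for small $\varepsilon$. Call this constant $\mu^u(K,P)$. For the same reasons,
\[
\mu(K,P)=\sum_{u\in\Sigma(K,P)}\mu^u(K,P).
\]
As a pointwise limit of a sequence of local valuations, $\mu^u$ is a local valuation. For $\varepsilon\le\delta$, the cones $N^k_\delta$ and $N^{k+1}_\delta$ have the same intersection with $\R^k\times S_\varepsilon(u)$. Hence $\mu^u$ has order $k+1$, and so it is zero. Thus $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For a polytope $P$, Theorem \ref{t:polytopes} gives $2^{in}V(P)=\sum_j2^{ij}\varphi_j(P)$ for all $i\in\mathbb Z$. Hence $V(P)=\varphi_n(P)=f(\Vol(P))$. The additive function $f(t)=V([0,t]\times[0,1]^{n-1})$ is Borel, so $f(t)=ct$ for some $c$. Then $V-c\Vol$ is admissible of degree $n$, and it vanishes by Proposition \ref{p:zero}.
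\end{proof}

In Corollary \ref{c:equiv}, it is clear that (1) implies the other statements and that (2) implies (4). That (4) implies (1) is Theorem \ref{t:main}. That (3) implies (1) is \cite[Theorem 1.1]{ITV}; see also the Appendix.

\section{Degrees of homogeneity for a Borel valuation}\label{S:degrees}

Proposition \ref{p:zero} also excludes the negative degrees and the degrees greater than $n-1$ other than $n$. The remaining degrees are realized by the curvature integrals used in \cite{ITV}.

\begin{theorem}\label{t:degrees}
A nonzero Borel, translation invariant, $m$-homogeneous valuation on $\K^n$ exists if and only if $m\in[0,n-1]\cup\{n\}$.
\end{theorem}

\begin{proof}
Let $m\notin[0,n-1]\cup\{n\}$, and let $V$ be a Borel, translation invariant, $m$-homogeneous valuation. Comparing $V(2^iP)=2^{im}V(P)$ with Theorem \ref{t:polytopes} shows that $V$ vanishes on polytopes. So $V=0$ by Proposition \ref{p:zero}.

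For integers $0\le m\le n$, the intrinsic volumes provide examples. For $0<m<n-1$, put $l=1-m/(n-1)\in(0,1)$ and
\[
\phi_l(K)=\int_{\partial K}\kappa(K,x)^l\,d\mathcal H^{n-1}(x),
\]
where $\kappa$ is the generalized Gauss curvature. This is a finite, translation invariant, $m$-homogeneous valuation with $\phi_l(B)>0$ \cite[Section 5]{ITV}. It is upper semicontinuous by a theorem of Ludwig \cite{Ludwig}, hence Borel.
\end{proof}

\section{Some negative results}\label{S:negative}

A solution of Cauchy's equation that is bounded on one side on an interval is linear. Our first example shows that no such condition can be added to Corollary \ref{c:equiv}. It also shows that measurability cannot be dropped from Theorems \ref{t:main} and \ref{t:degrees}.

\begin{proposition}
Let $n\ge2$ and $m\in\R$. There is a nonnegative, translation invariant, $m$-homogeneous valuation on $\K^n$ that vanishes on polytopes but not on $B$.
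\end{proposition}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $f_K(s)=h_K(e_1+se_2)$, which is a convex function of $s$, and put
\[
\rho(K)=\lim_{j\to\mathcal U}j^2\big(f_K(1/j)-f_K(0)-f_K'(0^+)/j\big)\in[0,\infty].
\]
Let $V(K)=\rho(K)^m$ if $0<\rho(K)<\infty$, and $V(K)=0$ otherwise. The function $\rho$ is translation invariant and $1$-homogeneous. It vanishes on polytopes, and $\rho(B)=1/2$.

Suppose that $K\cup L$ is convex. We may assume that $f_K(1/j)\ge f_L(1/j)$ for all $j$ in a set $J\in\mathcal U$. At these points $f_{K\cup L}=f_K$ and $f_{K\cap L}=f_L$. The values of a convex function at the points $1/j$, $j\in J$, determine its value and its right derivative at $0$. Hence $\rho(K\cup L)=\rho(K)$ and $\rho(K\cap L)=\rho(L)$, so $V$ is a valuation.
\end{proof}

Weakly additive maps that are not valuations have long been known \cite[p.~173]{MS}. The theorem of \cite{ITV} holds for all weakly additive maps, but its Borel counterpart does not.

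\begin{proposition}
Let $n\ge2$ and $m\in\R$. There is a nonnegative, Borel, translation invariant, $m$-homogeneous, weakly additive map on $\K^n$ that vanishes on polytopes but not on $B$.
\end{proposition}

\begin{proof}
For $0<\delta\le1$ consider the simplex
\[
T_\delta=\{x:\ x_1\le\delta,\quad 0\le x_{i+1}\le\delta x_i\ \text{ for }i<n\}.
\]
Let $E$ be a ball of radius $r>0$, and let $p$ be its boundary point with outer normal $-e_n$. We say that $K$ \emph{fits} $E$ if $K\cap(p+T_\delta)=E\cap(p+T_\delta)$ for some $\delta$, and hence for all smaller $\delta$.

The set $U_\delta$ of unit vectors $u$ with $u+e_n\in\operatorname{int}T_\delta$ is open in the sphere. It is nonempty, since $u_n+1$ is of second order in $(u_1,\dots,u_{n-1})$ near $-e_n$. If $K$ fits $E$ and $\delta$ is small, then $K$ and $E$ coincide near $p+r(u+e_n)$ for every $u\in U_\delta$. Thus $h_K=h_E$ on $U_\delta$. It follows that a body fits at most one ball, and that a polytope fits none.

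Put $V(K)=r^m$ if $K$ fits a ball of radius $r$, and $V(K)=0$ otherwise. Then $V$ is translation invariant and $m$-homogeneous, and $V(B)=1$. The pairs $(K,E)$ such that $K$ fits $E$ form a Borel set, on which the projection to the first coordinate is injective. So $V$ is Borel by the Lusin--Souslin theorem \cite[Section 15.A]{Kechris}.

Finally, fix a hyperplane $H$ and a ball $E$. For small $\delta$, the interior of $p+T_\delta$ lies strictly on one side of $H$, say in $H^+\setminus H$. Then $K\cap H^+$ fits $E$ if and only if $K$ does, while $K\cap H^-$ and $K\cap H$ do not fit $E$. Summing over all $E$ with weights $r^m$ shows that $V$ is weakly additive.
\end{proof}

We close with a question that our method does not answer. Is every Borel translation invariant valuation on $\K^n$, homogeneous or not, bounded on $\K(B)$? Our results give a positive answer for homogeneous valuations of degree outside $[0,n-1]$. In the proof of Lemma \ref{l:finite}, all the pieces come from a single body and share its projection. A uniform bound would seem to require gluing pieces of unrelated bodies.

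\appendix

\section{Bounded maps without homogeneity}

The counting argument of \cite{ITV} can be arranged so that it needs no homogeneity. The resulting estimate contains \cite[Theorem 1.1]{ITV}.

\begin{proposition}
Let $V:\K^n\to\R$ be weakly additive, translation invariant and bounded on $\K(B)$. There are constants $c$ and $C$ such that
\[
|V(K)-c\Vol(K)|\le CR^{n-1}\qquad\text{whenever }K\subset RB,\ R\ge1.
\]
In particular, $t^{-n}V(tK)\to c\Vol(K)$ as $t\to\infty$, for every $K\in\K^n$.
\end{proposition}

\begin{proof}
Let $\varepsilon=1/\sqrt n$. For $z\in\varepsilon\mathbb Z^n$ put
\[
v_z(K)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,V\Big(K\cap\Big(z+\sum_{i\in I}[0,\varepsilon]e_i\Big)\Big).
\]
Each face of the grid occurs for exactly one pair $(z,I)$, so $V(K)=\sum_zv_z(K)$ by \eqref{e:grid}. If the cube $z+[0,\varepsilon]^n$ misses $K$, then $v_z(K)=0$. If it lies in $K$, then $v_z(K)$ equals a number independent of $z$ and $K$, which we write as $c\,\varepsilon^n$. Every other cube meets $\partial K$, and for it $|v_z(K)|\le2^n\sup_{\K(B)}|V|$. The estimate follows from \eqref{e:count}.
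\end{proof}

\end{document}
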